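# The Complexity of Counting on Subgraph-Closed Classes and a Treewidth Dichotomy for the Tutte Polynomial and Spin Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that treewidth governs exact counting on graph classes closed under subgraphs, even when the problem is fixed and the input carries no weights. Counting independent sets, colorings, edge colorings or forests is #P-hard, under zero-error randomized reductions, on every such class in which graphs of large treewidth can be generated efficiently. Under a circuit lower bound hypothesis for #SAT, these problems take quasi-polynomial time on an arbitrary subgraph-closed class if and only if the class has polylogarithmic treewidth. We determine all algebraic points $(x,y)$ of the Tutte plane with $x\neq0$, and all nonsingular nonnegative spin systems, that behave in this way. The results rest on a transfer theorem for all counting problems definable in monadic second-order logic. The proofs combine divisible subdivisions, sieve theory and polynomial interpolation.

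## 1 Introduction

Is small treewidth the only structural reason for a counting problem to be easy? Counting the solutions of a monadic second-order formula takes polynomial time on graphs of bounded treewidth [ALS91]. A converse needs some assumption on the class, since independent sets are easy to count in complete graphs. We assume that the class is *monotone*, that is, closed under subgraphs. Even then the converse fails for natural decision problems, as 3-colorability of bipartite graphs shows. We prove that it holds for a wide range of counting problems.

The known converses give the reduction more freedom. Makowsky and Mariño [MM03] assume closure under topological minors. Kreutzer and Tazari [KT10] treat monotone classes, but their lower bound is for model checking with formulas designed for the reduction; see also [GHL+14]. Chandrasekaran, Srebro and Harsha [CSH08] prove hardness of inference when the potentials are part of the input.

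A class is *treewidth-constructible* if a member of treewidth at least $k$ can be produced in time polynomial in $k$. Amarilli, Bourhis and Senellart [ABS16] found a first-order query whose probability is #P-hard to compute on every such class. Amarilli and Monet [AM22] proved the same for matchings and edge covers. In both papers the edge probabilities are part of the input. Amarilli and Monet left open the complexity of unweighted counting, and the case of classes that are not treewidth-constructible.

We treat both questions for monotone classes. Write $|G|$ for the number of vertices plus the number of edges of $G$. A class has *polylogarithmic treewidth* if its members satisfy $\operatorname{tw}(G)\le(\log|G|)^{O(1)}$. For classes that are not constructible we use a weak, almost-everywhere form of the nonuniform exponential time hypothesis.

> **Hypothesis H.** There is $\varepsilon>0$ such that, for all sufficiently large $n$, no Boolean circuit of size $2^{n^\varepsilon}$ solves #SAT on formulas of length at most $n$.

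Call a graph parameter $f$ **treewidth-hard** if the following hold for every monotone class $\mathcal C$.

1. If $\mathcal C$ is treewidth-constructible, then $f$ is #P-hard on $\mathcal C$ under ZPP reductions.
2. Under Hypothesis H, if $f$ is computable in quasi-polynomial time on $\mathcal C$, then $\mathcal C$ has polylogarithmic treewidth.

**Theorem 1.1.** *The numbers of independent sets, proper $q$-colorings ($q\ge3$), proper edge $\kappa$-colorings ($\kappa\ge3$), matchings, forests and acyclic orientations are treewidth-hard. Under Hypothesis H, each is computable in quasi-polynomial time on a monotone class if and only if that class has polylogarithmic treewidth.*

Most of these problems are special cases of a dichotomy.

**Theorem 1.2.** *Let $f$ be the Tutte polynomial at an algebraic point $(x,y)$ with $x\neq0$, or the partition function of a spin system with a nonsingular nonnegative interaction matrix and positive vertex weights, all algebraic. Then $f$ is treewidth-hard, or it is computable in polynomial time on some monotone treewidth-constructible class.*

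Theorems 9.1 and 9.2 list the tractable cases. For the Tutte polynomial they are the cases that are easy on planar graphs, together with the lines on which $x$ is a root of unity other than $1$.

Both theorems come from comparing every monotone class with one explicit class. Let $\mathcal S_d$ consist of the planar graphs of maximum degree at most $3$ in which every cycle, and every path between two vertices of degree $3$, has length divisible by $d$. This class is monotone and treewidth-constructible.

**Theorem 1.3.** *Let $f$ count the solutions of a fixed monadic second-order formula, or more generally let $f$ be recurrent (Definition 3.5). There is an integer $d$ such that, for every monotone treewidth-constructible class $\mathcal C$, computing $f$ on $\mathcal S_d$ is ZPP-reducible to computing $f$ on $\mathcal C$.*

Section 2 outlines the proof and Section 3 collects definitions and known results. Section 4 gives the tractable cases, and Section 5 proves hardness on $\mathcal S_d$. Sections 6–8 prove the transfer theorem. Section 9 assembles the dichotomy.

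## 2 Proof Outline and Techniques

A graph of large treewidth contains a large subdivided wall, and therefore a subdivision of any small planar subcubic graph. We have no control over the path lengths in this subdivision. They may all be different, and they may be exponential in the height of the wall. Interpolation needs many paths of the same length, so it cannot be applied directly.

**Lengths modulo a period.** As a function of the length of one path, each of our parameters satisfies a fixed linear recurrence. Modulo a prime $p$ it is therefore periodic, with period dividing $p(p^h-1)$ for a constant $h$. We replace each edge by a chain of switches, each offering two routes of different lengths. If enough of the differences are units, the chain realizes any desired length modulo the period. One oracle query then gives the answer modulo $p$. We finish by Chinese remaindering, as in Valiant's reduction for the permanent [Val79].

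**Periods without small prime factors.** All lengths in the wall may be multiples of many small primes, and then no difference is a unit. A sieve supplies many primes $p$ whose period is a constant $d$ times a product of large primes. A fixed difference is coprime to this product for almost all of these $p$.

**Divisible subdivisions.** The factor $d$ cannot be avoided, so we make all lengths divisible by $d$ in advance. Thomassen [Tho88] showed that this is possible in a sufficiently large wall. We need a wall of polynomial size and an algorithm, and Section 6 provides both.

**Interpolation on a single class.** On $\mathcal S_d$ we may choose the lengths. We expand a path along the eigenvalues of its transfer matrix and solve a Vandermonde system. This method comes from [JVW90, DG00, Vad01]. Cai, Guo and Williams [CGW14] give a general form of it and prove the hardness of edge colorings on which we rely. Extrapolating to length zero contracts a path, which removes the degree bound.

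## 3 Preliminaries

### 3.1 Problems and Definitions

Graphs are simple, while multigraphs may have loops and parallel edges. *Subcubic* means of maximum degree at most $3$. Reductions are polynomial-time Turing reductions, and they are deterministic unless called ZPP (zero-error randomized). Logarithms are to base $2$.

For a multigraph $G$ and $L:E(G)\to\mathbb Z_{>0}$, let $G^L$ be obtained by replacing each edge $e$ by a path of length $L(e)$.

Given $F\in\mathcal S_d$, mark every vertex of degree other than $2$, and one vertex in each component that is a cycle. Then $F=G^L$ for a planar subcubic multigraph $G$ on the marked vertices. An edge of $G$ is *pendant* if it has an end of degree $1$, and *inner* otherwise. By the definition of $\mathcal S_d$, we have $d\mid L(e)$ for every inner edge $e$.

Let $k(S)$ be the number of components of $(V,S)$. For edge weights $b=(b_e)$ put
$$T(G;x,y;b)=\sum_{S\subseteq E}(x-1)^{k(S)-k(E)}(y-1)^{|S|-|V|+k(S)}\prod_{e\notin S}b_e .$$
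The Tutte polynomial $T(G;x,y)$ is the case $b\equiv1$. Let $[L]_x=1+x+\dots+x^{L-1}$. Deleting $j\ge1$ edges from a path creates $j-1$ components inside it, and $\sum_{j\ge1}\binom Lj(x-1)^{j-1}=[L]_x$. Hence
$$T(G^L;x,y)=T\big(G;x,y;([L(e)]_x)_{e}\big).\tag{1}$$

A *spin system* is a symmetric matrix $A$ together with a positive diagonal matrix $D$, both with algebraic entries. Its partition function is
$$Z_{A,D}(G)=\sum_{\sigma}\ \prod_{v\in V}D_{\sigma(v)\sigma(v)}\prod_{uv\in E}A_{\sigma(u)\sigma(v)},$$
where $\sigma$ ranges over all maps from $V$ to the index set of $A$. A path of length $L$ acts as a single edge with matrix $(AD)^LD^{-1}$.

An *Ising sum* is a matrix that, after a simultaneous permutation of rows and columns, is block diagonal with blocks of the form
$$c\bigotimes_r\begin{pmatrix}1&\rho_r\\ \rho_r&1\end{pmatrix},\qquad c>0,\ \rho_r>0.$$
The tensor product may be empty. We use three hardness results for planar multigraphs.

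**Theorem 3.1** (Vertigan [Ver05]). *For algebraic $x,y$, evaluating $T(\cdot\,;x,y)$ on planar multigraphs is #P-hard unless $(x-1)(y-1)\in\{1,2\}$ or $(x,y)\in\{(1,1),(-1,-1),(\omega,\omega^2),(\omega^2,\omega)\}$, where $\omega=e^{2\pi i/3}$. In these cases it takes polynomial time.*

**Theorem 3.2** (Liu and Meng [LM26, Theorem 1.1]). *Let $B$ be positive definite with nonnegative algebraic entries. On planar multigraphs, $Z_{B,I}$ is computable in polynomial time if $B$ is an Ising sum, and is #P-hard otherwise.*

This is the positive definite case of their theorem, whose other tractable blocks are singular or have zero diagonal. Cai and Tang [CT26] independently proved the entrywise positive case.

**Theorem 3.3.** *On planar $3$-regular multigraphs, it is #P-hard to count edge $\kappa$-colorings for each $\kappa\ge3$ [CGW14, Theorem 1.1], and to count matchings [XZZ07].*

### 3.2 Walls

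The *$k$-wall* is the portion of the hexagonal lattice formed by $k$ rows of $k$ hexagons.

**Theorem 3.4** (Chekuri and Chuzhoy [CC16]). *There is an integer $c_0$ such that, for $k\ge2$, every graph of treewidth at least $k^{c_0}$ contains a subdivided $k$-wall. A ZPP algorithm finds one.*

We also use the following standard consequence of planar grid drawing [TT89].

> **(W)** A subdivision of a planar subcubic graph $G$ can be found in polynomial time in any wall whose height exceeds a fixed polynomial in $|G|$.

### 3.3 Recurrent Parameters

Let $G_{e,L}$ be $G$ with the edge $e$ replaced by a path of length $L$.

**Definition 3.5.** A graph parameter $f$ with values in a fixed number field is *recurrent* if both of the following hold.

1. For some positive integer $b$, the number $b^{|G|}f(G)$ is always an algebraic integer, and its coordinates in a fixed integral basis have $|G|^{O(1)}$ bits.
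2. There is a monic polynomial $\chi$ such that, for all $G$ and $e$, the sequence $(f(G_{e,L}))_{L\ge1}$ satisfies the linear recurrence with characteristic polynomial $\chi$.

All our parameters are recurrent. The first condition is immediate in each case, and the second holds as follows.

- For the Tutte polynomial, take $\chi(t)=(t-1)(t-x)$, by (1).
- For a spin system, take the characteristic polynomial of $AD$.
- For edge $\kappa$-colorings and matchings, a path of length $L$ relates the labels of its first and last edges by a matrix $M^{L-1}$. Here $M$ is, respectively, the $\kappa\times\kappa$ matrix with zero diagonal and ones elsewhere, or $\left(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right)$.
- Suppose $f$ counts the assignments of vertex sets and edge sets that satisfy a fixed monadic second-order formula. Paths with two marked ends and such an assignment have finitely many types of the relevant quantifier rank. Truth in $G_{e,L}$ depends only on this type and on the assignment in $G-e$. Appending an edge updates the numbers of paths of each type by a fixed integer matrix, whose characteristic polynomial serves as $\chi$. This is the argument of [FM08].

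## 4 Tractable Problems

**Lemma 4.1.** *All parameters in Theorems 1.1 and 1.2 are computable in quasi-polynomial time on classes of polylogarithmic treewidth.*

*Proof.* On graphs of treewidth $\tau$, standard dynamic programming takes time $2^{O(\tau\log\tau)}|G|^{O(1)}$, including the time to find a decomposition of width $O(\tau)$. The states are labelings of a bag, or partitions of a bag in the case of the Tutte polynomial (see [Nob98]). For edge $\kappa$-colorings the answer is $0$ unless the maximum degree is at most $\kappa$, and then we label the edges incident with a bag. ∎

**Lemma 4.2.** *If $x$ is a root of unity of order $r\ge2$, then $T(\cdot\,;x,y)$ is computable in polynomial time on $\mathcal S_r$.*

*Proof.* Remove vertices of degree $1$ one at a time, each contributing a factor $x$. What remains lies in $\mathcal S_r$ and has the form $G^L$ with every edge of $G$ inner. So $[L(e)]_x=0$ for all $e$. Only the term $S=E$ survives in (1), and it is a power of $y-1$. ∎

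Say that $(A,D)$ is of *Ising type* if $B=ADA$ is an Ising sum and $D$ is constant on each block of $B$.

**Lemma 4.3.** *If $A$ is nonsingular and nonnegative and $(A,D)$ is of Ising type, then $Z_{A,D}$ is computable in polynomial time on $\mathcal S_2$.*

*Proof.* Let $F\in\mathcal S_2$ be connected with at least one edge. It is bipartite, and all its vertices of degree $3$ lie on one side. Sum out the spins on the other side. A vertex of degree $2$ becomes an edge with matrix $B$. A vertex of degree $1$ becomes the weight vector $u=AD\mathbf 1$ on its neighbor. This leaves a connected planar multigraph.

We claim that $u$ is constant on each block of $B$. Let $\mathbf 1_P$ be the indicator vector of a block $P$. Each block of $BD$ is entrywise positive with constant row sums, so $\mathbf 1_P$ is an eigenvector of $BD$. Since $AD$ commutes with $BD=(AD)^2$, the vector $AD\mathbf 1_P$ is a nonnegative eigenvector of $BD$. By the Perron–Frobenius theorem it is constant on every block. Summing over $P$ proves the claim.

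In a nonzero term, all remaining spins lie in one block. On that block $D$ and $u$ contribute a known scalar, and Theorem 3.2 computes the rest. ∎

## 5 Interpolation on Subdivided Planar Graphs

Fix $d\ge3$. Given a planar multigraph $G$, replace each vertex of positive degree $j$ by a path on $j$ vertices, and attach the edge ends to it in their cyclic order. The result $G^*$ is planar and subcubic. The new edges form a forest $\Phi$ with $G^*/\Phi=G$. If every $L(e)$ is a multiple of $d$, then $(G^*)^L\in\mathcal S_d$.

**Lemma 5.1.** *Suppose that $x\ne0$ and that $x$ is not a root of unity other than $1$. Then evaluating $T(\cdot\,;x,y)$ on planar multigraphs reduces to evaluating it on $\mathcal S_d$.*

*Proof.* Let $P(s,t)=T(G^*;x,y;b)$, where $b_e=s$ on $\Phi$ and $b_e=t$ elsewhere. This polynomial has degree at most $|E(G^*)|$ in each variable. By (1), the oracle gives $P([di]_x,[dj]_x)$ for all $i,j\ge1$. The numbers $[di]_x$ are distinct by the assumption on $x$, so we can interpolate $P$. Setting $s=0$ forces $\Phi\subseteq S$. Hence $P(0,1)=T(G;x,y)$. ∎

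**Lemma 5.2.** *If $A$ is nonsingular and nonnegative and $(A,D)$ is not of Ising type, then $Z_{A,D}$ is #P-hard on $\mathcal S_d$.*

*Proof.* Put $B=ADA$ and $N=(AD)^2=BD$. Since $B$ is positive definite, $N$ is diagonalizable with positive eigenvalues. Write $N=\sum_\mu\mu\Pi_\mu$ for its spectral decomposition.

Given a planar multigraph $G$, add a loop at every vertex, and then apply the construction above. Let $\Phi^+$ consist of $\Phi$ and the edges that come from the added loops. Subdivide the edges of $\Phi^+$ to length $2di$ and the other edges to length $2dj$. These paths act as the matrices $N^{di}D^{-1}$ and $N^{dj}D^{-1}$. The oracle therefore returns
$$\sum_{\alpha,\beta}c_{\alpha\beta}\,\alpha^{di}\beta^{dj}.$$
Here $\alpha$ runs over the distinct products of $|\Phi^+|$ eigenvalues of $N$, and $\beta$ over the distinct products of $|E(G)|$ eigenvalues. The coefficients do not depend on $i$ or $j$.

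There are polynomially many such products. They are positive, so their $d$th powers remain distinct. Solving Vandermonde systems gives every $c_{\alpha\beta}$.

The sum $\sum c_{\alpha\beta}\beta^r$ is the partition function with $D^{-1}$ on $\Phi^+$ and $N^rD^{-1}$ on the other edges. An edge of $\Phi$ with matrix $D^{-1}$ merges its ends into one vertex of weight $D$. A loop with matrix $D^{-1}$ cancels that weight. Taking $r=1$ and $r=2$, we obtain $Z_{B,I}(G)$ and $Z_{BDB,I}(G)$.

Both $B$ and $BDB$ are positive definite and nonnegative. By Theorem 3.2 we are done unless both are Ising sums. In that case they have the same blocks. Fix a block, and let $w$ be the diagonal of $D$ on it. The diagonal of $BDB$ on the block is constant, and it equals $B^{\circ2}w$, where $B^{\circ2}$ is the entrywise square of the block of $B$.

Since $B$ is nonsingular, no $\rho_r$ in this block equals $1$. So $B^{\circ2}$, which has parameters $\rho_r^2$, is nonsingular. It also has constant row sums. Hence $w$ is constant, and $(A,D)$ is of Ising type, a contradiction. ∎

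**Lemma 5.3.** *Counting edge $\kappa$-colorings for $\kappa\ge3$, and counting matchings, are #P-hard on $\mathcal S_d$.*

*Proof.* In both cases the matrix $M$ of Section 3.3 is symmetric and has exactly two distinct eigenvalues $\lambda_1,\lambda_2$, with $|\lambda_1|>|\lambda_2|>0$. Let $G$ be planar and $3$-regular with $m$ edges. Subdividing every edge to length $dj$ gives the count
$$\sum_{i=0}^m c_i\,(\lambda_1^i\lambda_2^{m-i})^{dj-1},$$
where the $c_i$ do not depend on $j$. The bases have distinct absolute values, so the queries $j=1,\dots,m+1$ determine the $c_i$. Their sum corresponds to $M^0=I$ on every edge, so it is the count for $G$. Now apply Theorem 3.3. ∎

## 6 Divisible Subdivisions of Polynomial Size

A *gadget* is a planar subcubic graph with two terminals of degree $2$ on a common face. To replace an edge $uv$ by a *chain* of $r$ gadgets, delete $uv$ and string $r$ disjoint copies between $u$ and $v$, joining consecutive terminals by single edges. Doing this to every edge of a planar subcubic multigraph gives a planar subcubic graph.

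We use chains to adjust residues through the following easy case of the Cauchy–Davenport–Chowla theorem. Alon and Krivelevich [AK21] use it in the same way.

**Lemma 6.1.** *If at least $R-1$ terms of a list of integers are coprime to $R$, then every residue modulo $R$ is the sum of a sublist. Such a sublist can be found in time polynomial in $R$ and the length of the input.*

*Proof.* A nonempty proper subset of $\mathbb Z_R$ is not invariant under adding a unit. So each unit enlarges the set of attainable sums until it is all of $\mathbb Z_R$. Dynamic programming finds the sublist. ∎

Let $G$ be a planar subcubic graph. By (W), place a subdivision $G'$ of $G$ in a wall, and surround the wall by three more layers of hexagons. Suppress the vertices of degree $2$, which all lie on the perimeter. This gives a $3$-connected cubic plane graph $K=K(G)$ of polynomial size. Choose a vertex $z$ on the perimeter. Then $G'\subseteq K-z$, and no face at an edge of $G'$ contains $z$.

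Let $t_1,t_2,t_3$ be the neighbors of $z$. The gadget $J(G)$ consists of $K-z$, a new path $z_1z_2z_3$, and the three edges $z_it_i$. Its terminals are $z_1$ and $z_3$.

The next lemma is a familiar device for group-labelled graphs; compare [TY23].

**Lemma 6.2.** *Let $w$ be integer edge weights on $J(G)$ and let $\ell$ be a prime. Given a cycle $C\subseteq K-z$ with $w(C)\not\equiv0\pmod\ell$, one can find in polynomial time two paths between the terminals whose weights differ modulo $\ell$.*

*Proof.* By $3$-connectivity, $K$ has three paths from $z$ to $C$ that share only $z$ and meet $C$ only at their ends. In $J(G)$ they give disjoint paths $P_i$ from $z_i$ to distinct vertices $c_i\in C$.

For $i<j$, walk along $z_1z_2z_3$ from $z_1$ to $z_i$ and follow $P_i$. Take either arc of $C$ to $c_j$, return along $P_j$, and continue to $z_3$. This gives two paths whose weights differ by the difference of the two arcs.

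Let $a_1,a_2,a_3$ be the weights of the three segments into which the $c_i$ cut $C$. If all three differences vanish modulo $\ell$, then $a_1\equiv a_2+a_3$, $a_2\equiv a_1+a_3$ and $a_3\equiv a_1+a_2$. Adding gives $w(C)\equiv2w(C)$, a contradiction. ∎

**Theorem 6.3.** *Fix $d\ge1$. From a planar subcubic graph $G$ one can compute in polynomial time a planar subcubic graph $U_d(G)$ with the following property. Given any integer weights on the edges of $U_d(G)$, one can find in polynomial time a subdivision of $G$ in $U_d(G)$ in which the path representing each edge has weight divisible by $d$.*

*Proof.* Take $U_1(G)=G$. It suffices to treat primes, because we can set $U_{d\ell}(G)=U_d(U_\ell(G))$. Indeed, first find $U_\ell(G)$ with all weights divisible by $d$, then divide these weights by $d$, and then find $G$.

*Let $\ell$ be an odd prime.* Form $U_\ell(G)$ by replacing each edge of $G$ by a chain of $\ell-1$ copies of $J(G)$. In each copy and for each edge $e$ of $G'$, consider the two facial cycles $C_1,C_2$ of $K$ through $e$. They avoid $z$ and meet exactly in $e$. So their symmetric difference $C_3$ is also a cycle of $K-z$, and
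$$w(C_1)+w(C_2)-w(C_3)=2w(e).$$

Suppose that in some copy all these cycles have weight $0$ modulo $\ell$. Then every edge of $G'$ in that copy has weight $0$ modulo $\ell$, and we output $G'$.

Otherwise Lemma 6.2 gives two routes of different residues through every copy. By Lemma 6.1, each chain can be traversed with total weight $0$ modulo $\ell$.

*Let $\ell=2$.* Form a planar subcubic graph $G^+$ by replacing each vertex $v$ of $G$ by a copy $K_v$ of $K(G)-z$. Attach the edges at $v$ to distinct vertices among $t_1,t_2,t_3$, respecting their cyclic order. Form $U_2(G)$ by replacing each edge of $G$ by a chain consisting of one copy of $J(G^+)$.

If in every copy the part $K(G^+)-z$ has a cycle of odd weight, we finish by Lemma 6.2. Otherwise some copy contains a subdivision of $G^+$ in which all cycles have even weight. Give each edge of $G^+$ the weight of its path. We can then compute $\phi:V(G^+)\to\mathbb Z_2$ with $w(uv)\equiv\phi(u)+\phi(v)$ for every edge $uv$.

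If $\phi$ is constant on some $K_v$, then all edges of $K_v$ have even weight, and we output the copy of $G'$ in $K_v$.

Otherwise each $K_v$ contains a vertex $c_v$ with $\phi(c_v)=0$. Three internally disjoint paths from $c_v$ to $z$ in $K(G)$ give paths in $K_v$ from $c_v$ to $t_1,t_2,t_3$ that share only $c_v$. Together with the edges between the copies, these paths contain a subdivision of $G$ with branch vertices $c_v$. The path for $uv$ has weight congruent to $\phi(c_u)+\phi(c_v)=0$. ∎

## 7 Periods of Recurrences and a Sieve

**Lemma 7.1.** *Let $(a_L)_{L\ge1}$ be an integer sequence that satisfies the recurrence of a monic $\chi\in\mathbb Z[t]$ of degree $s$. Put $h=s!$. For every prime $p\ge s$ and every $L>s$,*
$$a_{L+p(p^h-1)}\equiv a_L\pmod p.$$

*Proof.* Every root of $\chi$ modulo $p$ lies in $\mathbb F_{p^h}$ and has multiplicity at most $s\le p$. Hence $\chi$ divides $t^s(t^{p^h-1}-1)^p=t^s(t^{p(p^h-1)}-1)$ in $\mathbb F_p[t]$. ∎

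We need two standard results from analytic number theory.

*The fundamental lemma of sieve theory* [IK04, Chapter 6]. Let $\mathcal A$ be a finite sequence of integers and $\mathcal P$ a set of primes. For squarefree $n$ composed of primes in $\mathcal P$, write the number of terms divisible by $n$ as $g(n)Y+r_n$. Suppose that $g$ is multiplicative and that $0\le g(\ell)\le\min\{1/2,\,h/(\ell-1)\}$ for $\ell\in\mathcal P$. There is $u=u(h)\ge1$ such that, for $\xi\ge2$, the number of terms with no prime factor $\ell\in\mathcal P$ below $\xi$ is at least
$$\frac Y2\prod_{\ell\in\mathcal P,\ \ell<\xi}(1-g(\ell))-\sum_{n\le\xi^u}|r_n|.\tag{2}$$

*The Bombieri–Vinogradov theorem* [IK04, Chapter 17]. Let $E(n)$ be the largest error, over the reduced residue classes modulo $n$, in approximating the number of primes of the class in $(X,2X]$ by $(\operatorname{li}2X-\operatorname{li}X)/\varphi(n)$. Then $\sum_{n\le X^{2/5}}E(n)\ll_C X/(\log X)^C$ for every $C$.

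**Lemma 7.2.** *For all $h,s\ge1$ there are an integer $d\ge s+3$ and a real $\eta\in(0,1)$ with the following property. For all large $X$, at least $X/(\log X)^{h+2}$ primes $p\in(X,2X]$ satisfy*

- *$d\mid p^h-1$, and*
- *$(p^h-1)/d$ has no prime factor below $X^\eta$.*

*Proof.* Let $z_0=\max\{2h+2,\,s+3\}$ and $a=z_0!+1$. Let $d$ be the largest divisor of $a^h-1$ whose prime factors are all at most $z_0$. Then $z_0!\mid d$, so $d\ge s+3$. Put $Q=d\cdot z_0!$, which is coprime to $a$. If $p\equiv a\pmod Q$, then $d\mid p^h-1$, and $(p^h-1)/d$ is coprime to $z_0!$.

We sift the numbers $p^h-1$, for primes $p\in(X,2X]$ with $p\equiv a\pmod Q$, by the primes greater than $z_0$. Let $n$ be squarefree and composed of such primes. Let $\rho(n)$ be the number of solutions of $t^h\equiv1\pmod n$. The condition $n\mid p^h-1$ confines $p$ to $\rho(n)$ reduced classes modulo $nQ$. So we may take
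$$Y=\frac{\operatorname{li}2X-\operatorname{li}X}{\varphi(Q)},\qquad g(n)=\frac{\rho(n)}{\varphi(n)},\qquad |r_n|\le\rho(n)E(nQ).$$
Since $\rho(\ell)\le h$, we have $g(\ell)\le h/(\ell-1)\le1/2$.

Set $\eta=1/(3u)$ and $\xi=X^\eta$. By Mertens' theorem, the main term of (2) is $\gg X/(\log X)^{h+1}$.

For the remainder, use the trivial bound $E(nQ)\ll X(\log X)/n$ and the estimate $\sum_{n\le X}\rho(n)^2/n\ll(\log X)^{h^2}$ for the sum over squarefree $n$. The Cauchy–Schwarz inequality gives
$$\sum_{n\le X^{1/3}}|r_n|\ll\Big(X(\log X)^{h^2+1}\Big)^{1/2}\Big(\sum_{n\le X^{1/3}}E(nQ)\Big)^{1/2}.$$
By the Bombieri–Vinogradov theorem this is $O(X/(\log X)^{h+3})$. The lemma follows. ∎

## 8 The Transfer Theorem

**Theorem 8.1.** *For every recurrent $f$ there are integers $d\ge3$ and $c$, and a deterministic oracle algorithm, with the following property. Its input is a graph $F\in\mathcal S_d$ and a subdivided $k$-wall $W$, given together with its subdivision structure, such that*
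$$k\ge(|F|+\log|W|)^c.$$
*It computes $f(F)$ in time polynomial in $|F|+|W|$, and it queries $f$ only on subgraphs of $W$.*

*Proof.* We first normalize $f$. Multiplying $\chi$ by its conjugates makes it rational. Replacing $f(G)$ by $b^{|G|}f(G)$ multiplies the roots of $\chi$ by $b^2$. So for suitable $b$ the values are algebraic integers and $\chi\in\mathbb Z[t]$. Each coordinate in an integral basis satisfies the same recurrence. We may therefore assume that $f$ is integer-valued.

Let $s=\deg\chi$ and $h=s!$, and take $d$ and $\eta$ from Lemma 7.2. Put
$$N=|F|+\log|W|,\qquad X=N^{c_1},\qquad r=2(2X)^{h+1},$$
where $c_1$ is a large constant and we round $N$ up to an integer. Write $F=G^L$ as in Section 3.1.

*Step 1: Embedding the switches.* The *diamond* is $K_4$ minus an edge. It has terminals $\alpha,\beta$ of degree $2$ and two other vertices $u,v$. Form $G^\sharp$ by replacing every edge of $G$ by a chain of $r$ diamonds.

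The graph $U_d(G^\sharp)$ has size $N^{O(1)}$. If $c$ is large enough, (W) gives a subdivision of it in $W$. Weight each of its edges by the length of the corresponding path in $W$. Theorem 6.3 then gives a subdivision of $G^\sharp$ in $W$ in which every edge is represented by a path of length divisible by $d$.

In each subdivided diamond, the lengths of the routes $\alpha uv\beta$ and $\alpha vu\beta$ add up to more than those of $\alpha u\beta$ and $\alpha v\beta$. The excess is twice the length of $uv$. Hence two of these four routes have different lengths. Fix two such routes, and call their difference $\delta$ the *gap* of the diamond. It satisfies $0<\delta\le|W|$ and $d\mid\delta$.

*Step 2: Choosing the primes.* For each prime $p$ given by Lemma 7.2, put
$$R_p=p(p^h-1)/d .$$
Then $R_p\le r/2$, and every prime factor of $R_p$ is at least $X^\eta$. Call $p$ *good* if, in every chain, at least half of the gaps are coprime to $R_p$.

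Let $\ell\ge X^\eta$ be prime. The polynomial $t(t^h-1)$ has at most $h+1$ roots modulo $\ell$. So $\ell$ divides $R_p$ for at most
$$(h+1)(X/\ell+1)\le2(h+1)X^{1-\eta}$$
values of $p$. A gap has at most $\log|W|\le N$ prime factors. It therefore shares a factor with $R_p$ for at most $2(h+1)NX^{1-\eta}$ values of $p$.

By double counting, a given chain violates the condition for at most twice that many primes. There are at most $N$ chains, so at most $4(h+1)N^2X^{1-\eta}$ primes are not good.

For large $c_1$, this leaves at least $X/(2(\log X)^{h+2})$ good primes. That number exceeds the bit length of $f(F)$ by more than $1$. All the numbers involved are polynomially bounded, so we find the good primes by trial division.

*Step 3: One query for each good prime.* Fix a good prime $p$, and let $e$ be an inner edge of $G$. Taking the shorter route in each diamond of its chain gives a path of some length $L_0$. Both $L_0$ and $L(e)$ are divisible by $d$. At least $R_p$ of the numbers $\delta/d$ in the chain are coprime to $R_p$.

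By Lemma 6.1, some subset of these numbers has sum congruent to $(L(e)-L_0)/d$ modulo $R_p$. Switch to the longer route in the corresponding diamonds. The resulting path has length
$$L_p(e)\equiv L(e)\pmod{p(p^h-1)}.$$

Now let $e$ be pendant. Any path through its chain has more than $r\ge L(e)$ edges. Keep only its first $L(e)$ edges, so that the discarded part lies at an end of degree $1$ in $G$. Set $L_p(e)=L(e)$.

The chosen paths, together with the branch vertices representing isolated vertices of $G$, form a subgraph $F_p\cong G^{L_p}$ of $W$. We query $f(F_p)$.

*Step 4: Recovering the answer.* For an inner edge, both $L(e)$ and $L_p(e)$ are at least $d\ge s+3$. Each of the two paths thus arises from a path or cycle of length $3$ by replacing one edge with more than $s$ edges. Change the lengths from $L$ to $L_p$ one edge at a time. Every intermediate graph is simple, and Lemma 7.1 applies at each step. Hence
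$$f(F_p)\equiv f(F)\pmod p .$$
The product of the good primes exceeds $2|f(F)|$, so the Chinese remainder theorem determines $f(F)$. ∎

**Proof of Theorem 1.3.** Given $F\in\mathcal S_d$, set $k=(2|F|)^c$. Construct a graph in $\mathcal C$ of treewidth at least $k^{c_0}$, and find a subdivided $k$-wall $W$ in it by Theorem 3.4. Since $|W|\le|F|^{O(1)}$, we have $\log|W|\le|F|$ for all but finitely many $F$. So Theorem 8.1 applies. Its queries lie in $\mathcal C$ because $\mathcal C$ is monotone. ∎

Randomness is used only to find the wall.

**Corollary 8.2.** *If $f$ is recurrent and #P-hard on $\mathcal S_d$ for every $d\ge3$, then $f$ is treewidth-hard.*

*Proof.* The first condition follows from Theorem 1.3.

For the second, let $\mathcal C$ be a monotone class that does not have polylogarithmic treewidth. Suppose that $f$ is computable on $\mathcal C$ in time $O(2^{(\log|G|)^b})$, where $b\ge1$. Take $d$ and $c$ from Theorem 8.1, and let $0<\varepsilon<1$. On formulas of length at most $n$, the reduction from #SAT to $f$ on $\mathcal S_d$ queries graphs $F$ of size at most $n^a$, for some integer $a\ge1$.

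For every constant $C$, the class contains graphs $H$ of arbitrarily large treewidth $\tau\ge(\log|H|)^C$. Given such an $H$, let $n$ be the largest integer with $(2n^a)^{cc_0}\le\tau$. Then $H$ contains a subdivided $k$-wall $W$ with $k=(2n^a)^c$. Moreover,
$$\log|W|\le\tau^{1/C}\le\big(2(n+1)^a\big)^{cc_0/C}\le n^{\varepsilon/(2b)}$$
when $C$ and $n$ are large. In particular, $k\ge(|F|+\log|W|)^c$ for every query $F$.

Use $W$ as advice. Answer each query by Theorem 8.1, and answer the queries of that algorithm by the assumed algorithm on $\mathcal C$. This solves #SAT on formulas of length at most $n$ in time $2^{O(n^{\varepsilon/2})}$. We obtain circuits of size $2^{n^\varepsilon}$ for infinitely many $n$. Since $\varepsilon$ was arbitrary, Hypothesis H fails. ∎

## 9 The Main Dichotomy

The next two theorems together give Theorem 1.2.

**Theorem 9.1.** *Let $x,y$ be algebraic with $x\ne0$. Then $T(\cdot\,;x,y)$ is treewidth-hard unless one of the following holds:*

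1. *$(x-1)(y-1)\in\{1,2\}$;*
2. *$(x,y)=(1,1)$;*
3. *$x$ is a root of unity of order $r\ge2$.*

*In the first two cases it is computable in polynomial time on $\mathcal S_1$, and in the third case on $\mathcal S_r$.*

*Proof.* The algorithms come from Theorem 3.1 and Lemma 4.2. The exceptional points $(-1,-1)$, $(\omega,\omega^2)$ and $(\omega^2,\omega)$ of Theorem 3.1 fall under case 3. So outside the three cases the problem is #P-hard on planar multigraphs. By Lemma 5.1 it is #P-hard on $\mathcal S_d$ for every $d\ge3$, and Corollary 8.2 applies. ∎

**Theorem 9.2.** *Let $(A,D)$ be a spin system with $A$ nonsingular and nonnegative. If $ADA$ is an Ising sum and $D$ is constant on each of its blocks, then $Z_{A,D}$ is computable in polynomial time on $\mathcal S_2$. Otherwise $Z_{A,D}$ is treewidth-hard.*

*Proof.* Combine Lemma 4.3, Lemma 5.2 and Corollary 8.2. ∎

**Proof of Theorem 1.1.** The hard-core model with algebraic activity $\lambda>0$ has $A=\left(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right)$ and $D=\operatorname{diag}(1,\lambda)$. The matrix $ADA=\left(\begin{smallmatrix}1+\lambda&1\\1&1\end{smallmatrix}\right)$ is entrywise positive with a nonconstant diagonal, so it is not an Ising sum. Theorem 9.2 applies, and $\lambda=1$ gives independent sets.

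Up to an easily computed nonzero factor, the numbers of $q$-colorings, forests and acyclic orientations are the values of the Tutte polynomial at $(1-q,0)$, $(2,1)$ and $(2,0)$. For $q\ge3$, none of these points is exceptional in Theorem 9.1.

Edge colorings and matchings are treewidth-hard by Lemma 5.3 and Corollary 8.2. Lemma 4.1 supplies the quasi-polynomial algorithms. ∎

**Remark.** Theorem 8.1 also applies on the line $x=0$ and to singular interaction matrices, but we do not list the tractable cases there. On the line $x=0$, equation (1) shows that subdivision does not change the Tutte polynomial. The question of hardness on all monotone treewidth-constructible classes thus becomes the question of hardness of the flow polynomial on planar subcubic graphs. We also do not determine which monotone classes of polylogarithmic treewidth admit polynomial-time algorithms.

## References

[ABS16] A. Amarilli, P. Bourhis, P. Senellart. Tractable lineages on treelike instances: limits and extensions. PODS 2016.

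[AK21] N. Alon, M. Krivelevich. Divisible subdivisions. *J. Graph Theory*, 2021. arXiv:2012.05112.

[ALS91] S. Arnborg, J. Lagergren, D. Seese. Easy problems for tree-decomposable graphs. *J. Algorithms* 12, 1991.

[AM22] A. Amarilli, M. Monet. Weighted counting of matchings in unbounded-treewidth graph families. MFCS 2022. arXiv:2205.00851.

[CC16] C. Chekuri, J. Chuzhoy. Polynomial bounds for the grid-minor theorem. *J. ACM* 63, 2016.

[CGW14] J.-Y. Cai, H. Guo, T. Williams. The complexity of counting edge colorings and a dichotomy for some higher domain Holant problems. FOCS 2014.

[CSH08] V. Chandrasekaran, N. Srebro, P. Harsha. Complexity of inference in graphical models. UAI 2008.

[CT26] J.-Y. Cai, Z. Tang. Entrywise logarithmic matrix algebra and dichotomy of planar graph homomorphisms. arXiv:2610.00828.

[DG00] M. Dyer, C. Greenhill. The complexity of counting graph homomorphisms. *Random Structures Algorithms* 17, 2000.

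[FM08] E. Fischer, J. A. Makowsky. Linear recurrence relations for graph polynomials. In *Pillars of Computer Science*, LNCS 4800, 2008.

[GHL+14] R. Ganian, P. Hliněný, A. Langer, J. Obdržálek, P. Rossmanith, S. Sikdar. Lower bounds on the complexity of MSO₁ model-checking. *J. Comput. System Sci.* 80, 2014.

[IK04] H. Iwaniec, E. Kowalski. *Analytic Number Theory*. American Mathematical Society, 2004.

[JVW90] F. Jaeger, D. Vertigan, D. Welsh. On the computational complexity of the Jones and Tutte polynomials. *Math. Proc. Cambridge Philos. Soc.* 108, 1990.

[KT10] S. Kreutzer, S. Tazari. Lower bounds for the complexity of monadic second-order logic. LICS 2010. arXiv:1001.5019.

[LM26] C. Liu, B. Meng. A dichotomy for planar graph homomorphisms with nonnegative weights. arXiv:2610.05412.

[MM03] J. A. Makowsky, J. P. Mariño. Tree-width and the monadic quantifier hierarchy. *Theoret. Comput. Sci.* 303, 2003.

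[Nob98] S. D. Noble. Evaluating the Tutte polynomial for graphs of bounded tree-width. *Combin. Probab. Comput.* 7, 1998.

[Tho88] C. Thomassen. On the presence of disjoint subgraphs of a specified type. *J. Graph Theory* 12, 1988.

[TT89] R. Tamassia, I. G. Tollis. Planar grid embedding in linear time. *IEEE Trans. Circuits Syst.* 36, 1989.

[TY23] R. Thomas, Y. Yoo. Packing cycles in undirected group-labelled graphs. *J. Combin. Theory Ser. B* 161, 2023.

[Vad01] S. Vadhan. The complexity of counting in sparse, regular, and planar graphs. *SIAM J. Comput.* 31, 2001.

[Val79] L. G. Valiant. The complexity of computing the permanent. *Theoret. Comput. Sci.* 8, 1979.

[Ver05] D. Vertigan. The computational complexity of Tutte invariants for planar graphs. *SIAM J. Comput.* 35, 2005.

[XZZ07] M. Xia, P. Zhang, W. Zhao. Computational complexity of counting problems on 3-regular planar graphs. *Theoret. Comput. Sci.* 384, 2007.
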